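# Critical Disorder for Spin-Glass Order in a Hollandite Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the nearest-neighbour Ising antiferromagnet on the hollandite lattice have indicated that bond disorder can replace antiferromagnetic (AFM) order by a spin glass although no coupling changes sign. We determine exactly the threshold amplitude of disorder at which this becomes possible: $D_*=\max(0,J_2+2J_3-2J_1)/5$. Below $D_*$, every realisation of the disorder is AFM ordered at low temperature. Above $D_*$, we prove that a spin-glass phase exists at positive temperature for a translation-invariant disorder with correlations of finite range. This disorder can be chosen to coincide with independent box disorder on all but an arbitrarily small fraction of the bonds. If the clean system is ordered, it can instead be chosen so that every coupling has exactly the box distribution. Raising its amplitude then drives the transition within an arbitrarily narrow window above $D_*$. For the couplings that were simulated, $D_*=0.04J$, one tenth of the amplitude at which freezing was reported. The correlations are constructed for the purpose, and the spin-glass phase for strictly independent couplings remains unproved.

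## I. Introduction

In a spin glass the moments freeze into a pattern that has no periodic component. Two copies of one sample acquire a non-zero overlap, while the magnetic structure factor shows no Bragg peak. The standard model of this behaviour has random couplings of both signs [1]. On geometrically frustrated lattices the signs need not be random: when the clean system has no order, weak fluctuations of purely AFM couplings are expected to freeze it [2,3]. If the clean system does order, the disorder must first overcome that order. How strong must it be? Can one prove that the result is a spin glass?

These questions arise for manganese oxides with the hollandite structure. Undoped $\alpha$-MnO$_2$ is an antiferromagnet [4], and glassy freezing appears above a critical potassium content [5]. Crespo, Andreanov and Seriani [6] described these compounds by an Ising model with three AFM couplings $J_1,J_2,J_3$, each bond being perturbed independently within $[-D,D]$. For $J_1=J_2=J$ and $J_3=0.6J$, simulations of up to 2048 spins showed AFM order at $D=0.18J$ and a spin glass at $D=0.4J$. They expected the critical disorder to grow with the distance from the point $2J_3=J$.

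Later work described the clean Ising and Heisenberg phase diagrams for general couplings [7,8]. We know of no rigorous result for the disordered model. For the Edwards-Anderson model there are proofs of glassy properties at zero temperature [9] and of order on hierarchical lattices [10], as well as recent work in high dimension [11]. Order at positive temperature in three dimensions appears to remain open [12]. With correlated couplings one can build a chosen configuration into the disorder. This idea goes back to Mattis [13], whose model is unfrustrated and has couplings of both signs, and it underlies planted and gauge-correlated models [14,15].

In this paper we find the exact amplitude at which such a construction becomes possible in the hollandite model. Here every coupling must stay AFM and within $D$ of its clean value, and every triangle remains frustrated. We prove that below $D_*$ no disorder destroys the low-temperature AFM order (Theorem 1). Above $D_*$, resetting an arbitrarily small fraction of the independent couplings of Ref. [6] by a local rule produces a spin glass at positive temperature (Theorem 2). Finally, we give a single disorder with exact box distributions that passes from the antiferromagnet to the spin glass as $D$ grows, with explicit temperature bounds on both sides (Theorem 3).

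Section II defines the model. Section III shows that large regions of the clean system can be decoupled from their surroundings by arbitrarily small changes of the couplings. Section IV treats weak and then strong disorder, and Sec. V discusses the scope of the results.

## II. Model

Seen along its channels, the hollandite lattice is the square-octagon graph $\mathcal G$. We put $J_{uv}=J_3$ on the edges of the squares and $J_{uv}=J_2$ on the edges joining squares. The graph is bipartite, and we call its two classes even and odd. The sites are the pairs $(v,h)$, where the level $h\in\mathbb Z$ has the parity of $v$. There are two kinds of bonds:

- *Chain bonds* join $(v,h-1)$ to $(v,h+1)$ and have clean coupling $J_1$.
- *Zigzag bonds* join $(u,h)$ to $(v,h+1)$, where $uv$ is an edge of $\mathcal G$, and have clean coupling $J_{uv}$.

A unit cell consists of two neighbouring squares and two levels, and has 8 sites. We index cells by $\mathbb Z^3$ and measure distances by the maximum norm of these indices. A bond belongs to the cell of its lower end. The sample is a periodic cube of $L^3$ cells, with $N=8L^3$ spins $s_i=\pm1$, and $k_B=1$. The Hamiltonian is

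$$
\mathcal H=\sum_{e=ij}(J_e+D\Delta_e)\,s_is_j,\qquad |\Delta_e|\le1, \tag{1}
$$

where $J_e$ is the clean coupling. Throughout, $0\le D<J_{\min}=\min(J_1,J_2,J_3)$, so all couplings are AFM. In Ref. [6] the $\Delta_e$ are independent and uniform on $[-1,1]$. We define

$$
\delta=J_2+2J_3-2J_1,\qquad D_*=\tfrac15\max(\delta,0). \tag{2}
$$

A chain bond $b$ centred at level $h$ on the chain $v$ is the base of three triangles. Their apexes are the sites $(u,h)$ with $u$ adjacent to $v$. We call the seven bonds of these triangles the *fan* of $b$. Each zigzag bond lies in exactly two fans.

Domain walls are described as follows. The *faces* of the lattice are its triangles, together with the squares and octagons of the copy of $\mathcal G$ formed by any two consecutive levels. Each face has diameter at most 1. A set of bonds is *closed* if it contains an even number of bonds of every face. The set $\partial X$ of bonds leaving a set of sites $X$ is closed. Two bonds are adjacent if they share a face, so each bond has at most 18 neighbours. The connected components of a closed set are closed, and we call them *contours*.

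On the infinite lattice every closed set has the form $\partial X$, because every cycle is a sum of faces modulo 2. To see the latter, first use triangles to replace the chain bonds of a cycle by zigzag bonds. Then use pairs of triangles to lower its highest sites until it lies in two consecutive levels, which form a planar graph. Since the complement of a box of cells is connected, a closed set lying in a box equals $\partial X$ for a unique $X$ in that box. By lifting to the infinite lattice, a closed set on the torus agrees with some $\partial X$ inside any box of side less than $L/2$.

For a closed set $\gamma$ with indicator $y_e$, put

$$
|\gamma|_b=y_b+\tfrac12\sum_{e}y_e ,
$$

where the sum runs over the six zigzag bonds of the fan of $b$. If $b\in\gamma$, each of its triangles has exactly one other bond in $\gamma$. Hence

$$
\sum_b|\gamma|_b=|\gamma|,\qquad |\gamma|_b=\tfrac52\quad\text{for }b\in\gamma. \tag{3}
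$$

This is the origin of the factor 5 in Eq. (2).

## III. Clean system

Let $n_e=(1+s_is_j)/2$ indicate that the bond $e=ij$ is unsatisfied. Up to a constant, $\mathcal H/2=\sum_e(J_e+D\Delta_e)n_e$. A triangle $t$ has one or three unsatisfied bonds, so

$$
\theta_t=\sum_{e\in t}n_e-1\in\{0,2\}.
$$

Let $J_t$ be the clean coupling of its two zigzag bonds. Comparing coefficients gives

$$
\sum_eJ_en_e=\sum_t\frac{J_t}{2}\,\theta_t-\frac\delta2\sum_bn_b+\text{const}, \tag{4}
$$

where $b$ always denotes a chain bond. All terms on the right can be minimised simultaneously, as in the method of Ref. [16]. This gives the known ground states [6,7]:

- For $\delta>0$ they are the two C-type AFM (C-AFM) states $s_{(v,h)}=\pm(-1)^h$.
- For $\delta<0$ each chain alternates, with an arbitrary overall sign.
- For $\delta=0$ every configuration with all $\theta_t=0$ is a ground state.

In Eq. (4) each zigzag coupling is shared equally between its two triangles. We now share it unequally, so that the triangles protruding from a large region get zero weight.

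Consider a box of $\ell^3$ cells and put $g=\lfloor\sqrt\ell\rfloor$. For a vertex $v$ in the cross-section of the box, let its depth $d(v)$ be the distance to the outermost ring of cells.

**Lemma 1.** *Let $\varepsilon>0$. For all large $\ell$ there are a set of vertices $\Omega$ with $\{d\ge3g\}\subset\Omega\subset\{d\ge g\}$, and a function $z(v,u)=-z(u,v)$ on the edges of $\mathcal G$, such that*

$$
|z(v,u)|\le J_{uv},\qquad \Big|\sum_uz(v,u)\Big|\le\varepsilon,\qquad z(v,u)=J_{uv}\ \text{ if }v\in\Omega,\ u\notin\Omega .
$$

*Moreover, $z$ vanishes unless both ends of the edge lie in $A=\{g\le d<3g\}$.*

*Proof.* We may assume $\varepsilon<J_2+2J_3$. Give the edges within $A$ the capacities $J_{uv}$. Join a source to every vertex of $A$ with $d\ge2g$, and a sink to every other vertex of $A$, by edges of capacity $\varepsilon$. Let $z$ be a maximal flow and let $S\subset A$ be the source side of a minimal cut. The first two properties follow from the capacities. By the max-flow min-cut theorem [17], $z$ saturates every edge from $S$ to $A\setminus S$.

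For $g\le k<2g$, let $\nu_k$ count the vertices of $S$ of depth at most $k$. For $k>g$, removing them from $S$ lowers the capacity of the cut by at least $\varepsilon\nu_k$ and raises it by at most $(J_2+2J_3)(\nu_k-\nu_{k-1})$. Minimality gives

$$
\nu_{k-1}\le\Big(1-\frac{\varepsilon}{J_2+2J_3}\Big)\nu_k .
$$

Since $\nu_{2g-1}\le8\ell^2$, we get $\nu_g=0$ for large $\ell$. The same argument applied to $A\setminus S$ shows that $S$ contains every vertex of depth $3g-1$. Put $\Omega=S\cup\{d\ge3g\}$. Every edge leaving $\Omega$ then runs from $S$ to $A\setminus S$, and so is saturated. ∎

The *prism* of the box consists of the sites $(v,h)$ with $v\in\Omega$, excluding the top $g$ and bottom $g$ layers of cells. Let $\chi(h)$ equal 1 on the levels of the prism and decrease linearly to 0 at the top and bottom levels of the box. For a triangle with base on the chain $v$ and apex $(u,h)$ in the box, put

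$$
w_t=\tfrac12\big[J_{uv}-\chi(h)z(v,u)\big]\in[0,J_{uv}].
$$

Given any family of disjoint boxes, we do this in each of them and keep $w_t=J_t/2$ elsewhere.

The two weights of a zigzag bond add up to $J_{uv}+O(1/g)$. The three weights of a chain bond add up to $J_1+\delta/2$, with an error of at most $\varepsilon/2$. For large $\ell$ we therefore have

$$
\sum_eJ_en_e=\sum_tw_t\theta_t-\frac\delta2\sum_bn_b+\sum_er_en_e+\text{const},\qquad|r_e|\le\varepsilon . \tag{5}
$$

By the last property in Lemma 1,

$$
w_t=0\quad\text{if the base of $t$ lies in a prism and its apex does not.} \tag{6}
$$

## IV. Disordered system

Both phases will be obtained by finding a ground state whose domain walls cost an energy proportional to their area. For a configuration $\zeta$ define

$$
K_e=-(J_e+D\Delta_e)\zeta_i\zeta_j,\qquad K(\gamma)=\sum_{e\in\gamma}K_e .
$$

Reversing $\zeta$ on $X$ costs $2K(\partial X)$. We call $\zeta$ *$\kappa$-stable* if $K(\gamma)\ge\kappa|\gamma|$ for every closed set $\gamma$. The following consequence is a standard contour estimate, which we derive with explicit constants. Angular brackets denote thermal averages, and $c,C$ denote positive constants independent of $L$.

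**Lemma 2.** *Let $\zeta$ be $\kappa$-stable and let $0<T\le2\kappa/9$. After discarding an event of Gibbs probability $O(\mathrm e^{-cL})$, one can write $\zeta_is_i=\pm\sigma_i$, with a global sign, so that*

$$
m_i=\langle\sigma_i\rangle>0.987,\qquad|\langle\sigma_i\sigma_j\rangle-m_im_j|\le C\mathrm e^{-c|i-j|}. \tag{7}
$$

*For $\rho<L/10$, $m_i$ is within $C\mathrm e^{-c\rho}$ of a function, independent of $L$, of the $K_e$ within distance $\rho$ of $i$.*

*Proof.* Decompose $\partial\{i:s_i\ne\zeta_i\}$ into contours. A contour of size $k$ has weight $W(\gamma)=\mathrm e^{-2K(\gamma)/T}\le\mathrm e^{-9k}$. At most $(18\mathrm e)^k$ such contours contain a given bond. Put $\alpha=18\mathrm e^{-8}<0.00604$.

Call a contour small if $|\gamma|<L/10$. It then equals $\partial X_\gamma$ with $X_\gamma$ in a small box, and we say that it encloses the sites of $X_\gamma$. The union $\Gamma$ of the other contours of a configuration is therefore also the boundary of a set. Reversing that set shows that a given $\Gamma$ has probability at most $\mathrm e^{-9|\Gamma|}$. Thus $\Gamma\neq\emptyset$ has probability at most

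$$
\exp\Big(4N\sum_{k\ge L/10}\alpha^k\Big)-1=O(\mathrm e^{-cL}).
$$

Given $\Gamma=\emptyset$, we have a gas of disjoint, non-adjacent small contours. Let $\sigma_i=-1$ if an odd number of them enclose $i$, and $\sigma_i=1$ otherwise. A contour of size $k$ enclosing $i$ crosses the chain of $i$ both above and below $i$. It therefore contains one of the first $k$ chain bonds above $i$. Hence $m_i\ge1-2\sum_kk\alpha^k>0.987$.

We next use the Kotecký-Preiss theorem [18] in the following form. Suppose that for every polymer $\gamma$, the sum of $|W(\gamma')|\mathrm e^{2|\gamma'|}$ over the polymers $\gamma'$ incompatible with it is at most $|\gamma|$. Then $\log Z=\sum_{\mathcal C}\phi(\mathcal C)$, where $\mathcal C$ runs over connected families of polymers and $\phi(\mathcal C)$ depends only on their weights. Moreover, the families incompatible with $\gamma$ satisfy $\sum|\phi(\mathcal C)|\mathrm e^{\|\mathcal C\|}\le|\gamma|$, where $\|\mathcal C\|$ is the total size.

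We take as polymers the small contours, together with single bonds of weight zero. The hypothesis holds because $19\sum_{k\ge1}(18\mathrm e^{-6})^k<1$, and it is unaffected by changing signs of weights.

Now $m_i=Z_i/Z$, where $Z_i$ is obtained by reversing the signs of the weights of the contours enclosing $i$. Only families with such a contour contribute to $\log m_i$. Those of total size $k$ lie within distance $k$ of $i$ and contribute at most $2k\mathrm e^{-k}$. This proves the local approximation. In $\log\langle\sigma_i\sigma_j\rangle-\log m_i-\log m_j$, only families enclosing both sites remain. Their total size is at least $|i-j|/2$, which gives Eq. (7). ∎

### Weak disorder

For $\delta>0$ define

$$
\kappa(D)=\min\big(D_*,\ |D-D_*|,\ J_{\min}-D\big), \tag{8}
$$

and let $m_s=N^{-1}\sum(-1)^hs_{(v,h)}$ be the staggered magnetisation.

**Theorem 1.** *Let $\delta>0$.*

*(a) If $D<D_*$ and $0<T\le\kappa(D)/5$, then $\langle m_s^2\rangle>0.97$ for all large $L$ and every realisation of $\Delta$.*

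*(b) For independent box disorder on the infinite lattice, the C-AFM state is a ground state if $D\le D_*$, and is almost surely not one if $D>D_*$.*

Here a ground state is one whose energy cannot be lowered by reversing finitely many spins.

*Proof.* Take $\zeta$ to be the C-AFM state and write $\tilde J_e=J_e+D\Delta_e$. Then $K(\gamma)=\sum_bk_b$, where the fan of $b$ contributes

$$
k_b=-\tilde J_by_b+\tfrac12\sum_e\tilde J_ey_e . \tag{9}
$$

If $b\notin\gamma$, then $k_b\ge(J_{\min}-D)|\gamma|_b$. If $b\in\gamma$, then $k_b\ge\delta/2-5D/2=(D_*-D)|\gamma|_b$. So $\zeta$ is $\kappa(D)$-stable for $D\le D_*$. This proves the first half of (b), and Lemma 2 gives (a).

For $D>D_*$, let $X$ be a single horizontal layer of $\lambda\times\lambda$ cells. Its boundary has $5|X|+O(\lambda)$ bonds, and the clean value of $K(\partial X)$ is $\delta|X|+O(\lambda)$. Taking $\Delta=1$ on its chain bonds and $\Delta=-1$ on its zigzag bonds gives

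$$
K(\partial X)=(\delta-5D)|X|+O(\lambda),
$$

which is negative for large $\lambda$. Nearby couplings have positive probability, so they occur almost surely on some translate of $\partial X$. ∎

### Strong disorder

Let $q=N^{-1}\sum_is_i^1s_i^2$ be the overlap of two replicas, and let $\mathbb E$ denote the disorder average. We say that the system is a *spin glass* if both of the following hold:

1. As $L\to\infty$, the disorder-averaged distribution of $q$ concentrates on two values $\pm q_{\rm EA}\neq0$.
2. $|\mathbb E\langle s_is_j\rangle|\le C\mathrm e^{-c|i-j|}$, uniformly in $L$.

By the first property, the Binder cumulant $\frac12\big[3-\mathbb E\langle q^4\rangle/(\mathbb E\langle q^2\rangle)^2\big]$ tends to 1. By the second, the averaged structure factor is bounded at all wavevectors. In particular, $\mathbb E\langle m_s^2\rangle=O(1/N)$.

We call a random field, defined for all large $L$, *short-ranged* if it has three properties. Its law is invariant under translations of cells. Its restrictions to sets more than a fixed distance apart are independent. Its law in any fixed box is the same for all large $L$. A translation-covariant rule of finite range, applied to independent short-ranged fields, gives a short-ranged field.

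**Theorem 2.** *Let $J_1,J_2,J_3>0$, $D_*<D<J_{\min}$ and $\eta>0$. Let the $U_e$ be independent and uniform on $[-1,1]$. There are $T_0>0$ and a short-ranged disorder $\Delta$, with $\Pr(\Delta_e\ne U_e)\le\eta$ for every bond, such that the system is a spin glass with $q_{\rm EA}>0.97$ for all $0<T\le T_0$.*

**Theorem 3.** *Let $\delta>0$ and $D_*<D_1\le D_2<J_{\min}$. There is a short-ranged disorder $\Delta$, with every $\Delta_e$ exactly uniform on $[-1,1]$, such that the system is a spin glass with $q_{\rm EA}>0.97$ for all $D\in[D_1,D_2]$ and $0<T\le\kappa(D)/5$.*

The disorder of Theorem 3 does not depend on $D$, and by Theorem 1 it gives C-AFM order for $D<D_*$. The change of phase is thus confined to the window $[D_*,D_1]$, which can be made arbitrarily narrow.

The mechanism is the following. We fill almost all of space with prisms. Between them, the disorder stabilises alternating chain segments with random signs, which is possible once $D>D_*$. By Eq. (6), these segments allow each prism to adopt its own ground state with an independent sign.

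We first reduce both theorems to a statement about ground states.

**Lemma 3.** *Suppose that $(\zeta,\Delta)$ is short-ranged, has the same law as $(-\zeta,\Delta)$, and that $\zeta$ is almost surely $\kappa$-stable. Then the system is a spin glass with $q_{\rm EA}>0.97$ for $0<T\le2\kappa/9$.*

*Proof.* By Lemma 2,

$$
\langle s_is_j\rangle=(\zeta_im_i)(\zeta_jm_j)+O(\mathrm e^{-c|i-j|}).
$$

Replace $m_i$ and $m_j$ by their local approximations with $\rho=|i-j|/10$. For large $|i-j|$ the two factors are then independent. Each has mean zero, because $K$ is even in $\zeta$. This proves property 2.

Up to a symmetric sign and an event of vanishing probability, $q=N^{-1}\sum_i\sigma_i^1\sigma_i^2$. By Eq. (7), this quantity has thermal variance $O(1/N)$ and thermal mean $N^{-1}\sum_im_i^2$. For fixed $\rho$, the local approximation to this mean has disorder variance $O(1/N)$, and its expectation is independent of large $L$. Letting $L\to\infty$ and then $\rho\to\infty$ shows that the mean converges in probability to a constant $q_{\rm EA}\ge0.987^2>0.97$. ∎

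Next we place the boxes, and the ends of the chain segments, without breaking translation invariance.

**Lemma 4.** *(a) For each integer $a\ge1$ and $M=100a^3$, there is a short-ranged random set of marked chain bonds, at mutual distances at least $a$, such that every chain bond has a mark on its own chain within distance $2M$.*

*(b) For each $\ell$ there is a short-ranged random family of disjoint boxes of side $\ell$ that covers a given cell with probability arbitrarily close to 1.*

*Proof.* (a) We use Theorem 1 of Ref. [19]. It states that every cycle of length at least 3 has a rotation-invariant random proper 4-colouring whose restrictions to sets at distance greater than 1 are independent. The law on a proper arc does not depend on the length of the cycle.

For each non-zero $x\in\mathbb Z^3$ with $|x|\le10M$, colour the orbits of the translation by $x$ independently in this way, as in Ref. [20]. The resulting tuples of colours form a short-ranged field. Distinct cells within distance $10M$ receive different tuples.

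Process the chain bonds in finitely many rounds, ordered by the tuple of their cell and their position in it. Bonds of the same round are more than $10M$ apart and do not interfere. At the turn of $b$, do nothing if its chain has a mark within distance $2M$. Otherwise mark the lowest bond of that chain which is within distance $M$ of $b$ and at distance at least $a$ from all marks.

Such a bond exists. Marks on one chain are always more than $M$ apart, so at most $8(2a)^2\cdot3$ marks are close enough to matter. Each excludes at most $2a$ candidates, and $192a^3<2M+1$.

(b) Give the cells independent uniform labels. Let $\mu(x)$ be the cell with the smallest label within distance $\Lambda$ of $x$. Select the box $x+[0,\ell)^3$ if $\mu$ is constant on it and $x-\mu(x)\in\ell\mathbb Z^3$. Two selected boxes that meet have the same $\mu$, and so coincide. A cell is covered whenever the smallest label within distance $\Lambda+\ell$ of it lies within distance $\Lambda-\ell$. The probability of this tends to 1 as $\Lambda\to\infty$. ∎

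### Construction of the frozen state

We choose constants in the order $\varepsilon,a,\ell,\Lambda$, with $g>5M$. Sample the marks and boxes independently, and erase the marks within distance $a$ of a prism. The remaining marks cut the chains into *segments*. A chain crossing a box retains a mark in both the top and the bottom margin of that box. The segments therefore have bounded length, and each meets at most one prism.

By translation invariance, a covered cell has a uniformly distributed position in its box. Since $g/\ell\to0$, we can take $\ell$ and $\Lambda$ so large that

$$
\Pr(\text{a given cell lies in a box, at least $4g$ from all its faces})\ge1-\eta' \tag{10}
$$

for any prescribed $\eta'>0$.

Call a chain bond *inner* if both of its ends lie in a prism, and *outer* otherwise. The *frame* $\mathcal F$ is the union of the fans of the outer bonds. All other bonds are *free*. A zigzag bond with an end outside the prisms belongs to the fan of an outer bond through that end. Hence every free bond has both ends in one prism.

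Equation (5) splits the energy as

$$
\frac{\mathcal H}2=\sum_\Pi E_\Pi+\sum_{b\text{ outer}}P_b-\frac{5D_*}2\sum_{b\text{ outer}}n_b+\sum_{e\in\mathcal F}(r_e+D\Delta_e)n_e+\text{const}, \tag{11}
$$

where $\Pi$ runs over the prisms and

$$
E_\Pi=\sum_{b\text{ inner in }\Pi}\Big(\sum_{t\ni b}w_t\theta_t-\frac\delta2n_b\Big)+\sum_{e\text{ free in }\Pi}(r_e+D\Delta_e)n_e,
$$

$$
P_b=\sum_{t\ni b}w_t\theta_t+\tfrac12\max(-\delta,0)\,n_b .
$$

By Eq. (6), $E_\Pi$ depends only on the spins in $\Pi$. Also $0\le P_b\le C_0=2(J_2+2J_3)+|\delta|$, and $P_b=0$ whenever $b$ is satisfied. We write $P=\sum_{b\text{ outer}}P_b$.

For a closed set $\gamma$, let $n^\gamma$ be obtained from $n$ by exchanging 0 and 1 on $\gamma$. Each triangle still has $\theta_t\in\{0,2\}$, so the bounds on $P_b$ remain valid. If $n$ comes from $\zeta$, then $K(\gamma)$ is the change of the right side of Eq. (11) under $n\to n^\gamma$.

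Suppose that a configuration $\zeta_\Pi$ has been chosen in each prism. We define a configuration $\zeta^0$ by three rules, using independent fair coins:

1. Multiply each $\zeta_\Pi$ by a random sign.
2. Continue it along the segments that meet $\Pi$ so that their outer bonds are satisfied.
3. Give every other segment one of its two alternating configurations at random.

Let $n^0$ be the bond variables of $\zeta^0$. Then $P_b(n^0)=0$ except at the marks.

We now relax the state near each mark by a penalised minimisation, in the manner of Ekeland's principle [21]. For closed $\gamma$ put

$$
\Phi(\gamma)=P\big((n^0)^\gamma\big)-P(n^0)+\varepsilon|\gamma\cap\mathcal F| .
$$

Since $P$ is affine in $n$, the function $\Phi$ is additive over disjoint sets. Moreover,

$$
\Phi(\gamma)\ge\varepsilon|\gamma\cap\mathcal F|-C_0\,\#\{\text{marks whose fan meets }\gamma\}. \tag{12}
$$

Let $Q_b$ be the cube of radius $a/3$ around the mark $b$. These cubes are disjoint and miss the prisms, so their bonds belong to $\mathcal F$. Choose $a$ so large that a contour which meets the fan of $b$ and leaves $Q_b$ has at least $C_0/\varepsilon$ bonds in $Q_b$. By Eq. (12), every contour not contained in one of the cubes then has $\Phi\ge0$.

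Let $\gamma_b$ minimise $\Phi$ among the closed sets in $Q_b$, with ties broken by a fixed order on these sets. The union $\gamma_0=\bigcup_b\gamma_b$ minimises $\Phi$ among all closed sets. Indeed, from any closed set one can discard the contours not contained in a cube, and then compare with $\gamma_b$ cube by cube.

Write $\gamma_b=\partial X_b$ with $X_b\subset Q_b$. Define $\zeta$ by reversing $\zeta^0$ on all the $X_b$, and let $n$ be its bond variables. The prisms are unaffected. Comparing $\gamma_0$ with the symmetric difference $\gamma_0\triangle\gamma$ gives

$$
P(n^\gamma)-P(n)\ge-\varepsilon|\gamma\cap\mathcal F|\qquad\text{for every closed }\gamma. \tag{13}
$$

We say that a bond is *aligned* if $\Delta_e=-\zeta_i\zeta_j$. This strengthens the bond if it is satisfied and weakens it otherwise. We align all bonds of the frame.

Under $n\to n^\gamma$, the last sum in Eq. (11) then increases by at least $(D-\varepsilon)|\gamma\cap\mathcal F|$. By Eq. (3), $\gamma$ contains at most $\frac25|\gamma\cap\mathcal F|$ outer bonds, so the third term decreases by at most $D_*|\gamma\cap\mathcal F|$. Together with Eq. (13), this gives the central estimate

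$$
K(\gamma)\ge(D-D_*-2\varepsilon)\,|\gamma\cap\mathcal F|+\sum_\Pi\big[E_\Pi(n^\gamma)-E_\Pi(n)\big]. \tag{14}
$$

It holds for any choice of the $\zeta_\Pi$ and of the free couplings.

In both proofs below, these choices use only random variables attached to the prism. All steps then have finite range, so $(\zeta,\Delta)$ is short-ranged. Reversing all the coins leaves $n^0$, the $\gamma_b$ and $\Delta$ unchanged, and sends $\zeta$ to $-\zeta$. To apply Lemma 3, it remains only to prove stability.

*Proof of Theorem 2.* Take $\varepsilon=(D-D_*)/4$ and $\eta'=\eta/2$. Put $\Delta_e=U_e$ on the free bonds, and let $\zeta_\Pi$ minimise $E_\Pi$, with a fixed rule for ties.

If the bond variables of two configurations of $\Pi$ differ on a free bond, their energy difference is a non-constant affine function of $U$. It is therefore almost surely non-zero. There are finitely many configurations, so for some $\kappa_0>0$ the following holds with probability at least $1-\eta/2$. Every configuration of $\Pi$ satisfies

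$$
E_\Pi-\min E_\Pi\ge\kappa_0\,\#\{\text{free bonds whose $n_e$ differs from that of }\zeta_\Pi\}. \tag{15}
$$

In a prism where this fails, let $\zeta_\Pi$ instead minimise $E_\Pi$ at $\Delta=0$, and align all its free bonds. Then Eq. (15) holds there with $D$ in place of $\kappa_0$.

By Sec. II, the restriction of $n^\gamma$ to a prism comes from a spin configuration. Equations (14) and (15) thus show that $\zeta$ is $\kappa$-stable with $\kappa=\min(2\varepsilon,\kappa_0,D)>0$. Lemma 3 applies with $T_0=2\kappa/9$.

A coupling has been reset only if it lies in the frame or in an exceptional prism. By Eq. (10), this has probability at most $\eta$. ∎

*Proof of Theorem 3.* Take

$$
\varepsilon=\tfrac1{30}\min_{D_1\le D\le D_2}\kappa(D),\qquad \eta'=\frac{\varepsilon}{2J_{\min}},
$$

and let $\zeta_\Pi$ be the C-AFM state. Call a fan *regular* if all its bonds are free and its three weights equal $J_t/2$. A *core bond* is one that lies only in regular fans. By Lemma 1 and Eq. (10), a given bond is a core bond with probability at least $1-\eta'$.

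In each prism draw an independent $V$, uniform on $[-1,1]$, and put $V'=V-\operatorname{sgn}V$. Then $V$, $V'$ and $V+V'$ are all uniform on $[-1,1]$; this coupling of uniform variables is classical [22]. On the core bonds, set:

- $\Delta_e=V+V'$ for the $J_1$ and $J_2$ bonds;
- $\Delta_e=V$ for the $J_3$ bonds over one pair of opposite sides of each square;
- $\Delta_e=V'$ for the $J_3$ bonds over the other pair.

Align every other bond. Each vertex of $\mathcal G$ meets one square edge of each kind. The core values therefore leave the combination $\delta$ unchanged, since $(V+V')+V+V'-2(V+V')=0$.

We now bound $E_\Pi(n^\gamma)-E_\Pi(n)$. The terms $r_e$ lose at most $\varepsilon$ for each free bond of $\gamma$.

To each regular fan assign its clean terms, the $\Delta$ term of its base, and half the $\Delta$ terms of its zigzag bonds. Their total change is $k_b$ of Eq. (9). An aligned zigzag bond of such a fan has $\Delta_e=1$, which is at least the core value. Hence $k_b\ge\delta/2=D_*|\gamma|_b$ if $b\in\gamma$, and $k_b\ge(J_{\min}-D)|\gamma|_b$ otherwise.

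The clean terms of the remaining inner fans cannot decrease, because the C-AFM state minimises each of them. The unassigned $\Delta$ terms belong to aligned bonds, and on $\gamma$ they increase by $D$ per unit of unassigned weight. Since $D>\kappa(D)$, the change of $E_\Pi$ is at least $\kappa(D)-\varepsilon$ times the number of free bonds of $\gamma$ in $\Pi$. By Eq. (14), $\zeta$ is $(\kappa(D)-2\varepsilon)$-stable.

Finally we correct the distribution of each coupling. Given that $e$ is a core bond, $\Delta_e$ is uniform. Let $p_\pm$ be the probability that $e$ is not a core bond and $\Delta_e=\pm1$, so that $p_++p_-\le\eta'$. Replace the value $+1$ by an independent uniform point of $[1-2p_+,1]$, and the value $-1$ by one of $[-1,-1+2p_-]$. Map the core values by the increasing affine map onto the interval in between.

Each $\Delta_e$ is now exactly uniform, and has moved by at most $2\eta'$. The finite range and the symmetry are preserved. The stability constant decreases by at most $2\eta'D\le\varepsilon$, so it is at least $0.9\,\kappa(D)$. No step of the construction depends on $D\in[D_1,D_2]$, and Lemma 3 applies for $T\le\kappa(D)/5$. ∎

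## V. Conclusions

We have proved that the hollandite Ising model, with all couplings nearest-neighbour and AFM, can be driven from AFM order to a spin glass at positive temperature by bounded disorder of finite correlation range. The threshold amplitude is exactly

$$
D_*=\tfrac15\max(0,\,J_2+2J_3-2J_1),
$$

whenever this lies in the AFM range $D<J_{\min}$. Below it, the low-temperature order survives every disorder. Above it, resetting an arbitrarily small fraction of independent couplings is enough to produce the glass. Where the clean ground states are highly degenerate, any non-zero amplitude suffices.

For $J_1=J_2=J$ and $J/2<J_3\le J$, the threshold is $D_*=(2J_3-J)/5$. It grows linearly with the distance from $2J_3=J$, in line with the trend anticipated in Ref. [6]. At $J_3=0.6J$ it equals $0.04J$. At the simulated amplitude $D=0.4J$, Theorem 3 gives a spin glass for $T\le0.008J$, a bound that we have not tried to optimise.

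The frozen pattern is built into the couplings, their correlation range is large, and the overlap takes only two values. We make no claim about replica symmetry breaking or critical exponents. The temperature $T_0$ of Theorem 2 depends on $\eta$, so that theorem does not pass to the limit of strictly independent couplings. For those couplings we have shown that $D_*$ is the exact point at which the perfect C-AFM ground state is lost, and a lower bound for the loss of long-range order. The simulations at $D=0.18J$ suggest that the latter occurs later. Proving a spin-glass phase in that case remains open.

## References

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] T. E. Saunders and J. T. Chalker, Phys. Rev. Lett. **98**, 157201 (2007).

[3] A. Andreanov, J. T. Chalker, T. E. Saunders, and D. Sherrington, Phys. Rev. B **81**, 014406 (2010).

[4] N. Yamamoto, T. Endo, M. Shimada, and T. Takada, Jpn. J. Appl. Phys. **13**, 723 (1974).

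[5] J. Luo *et al.*, J. Appl. Phys. **105**, 093925 (2009); J. Phys. Chem. C **114**, 8782 (2010).

[6] Y. Crespo, A. Andreanov, and N. Seriani, *Competing antiferromagnetic and spin-glass phases in a hollandite structure*, arXiv:1212.5954.

[7] S. Mandal, A. Andreanov, Y. Crespo, and N. Seriani, *Incommensurate, helical spin ground states on the hollandite lattice*, arXiv:1405.0830.

[8] A. Maity, Y. Iqbal, and S. Mandal, *Competing orders in a frustrated Heisenberg model on the Fisher lattice*, arXiv:2007.04680.

[9] S. Chatterjee, *Spin glass phase at zero temperature in the Edwards-Anderson model*, arXiv:2301.04112.

[10] Y. R. Pei, *Positive-temperature spin-glass order on the three-dimensional Migdal-Kadanoff lattice*, arXiv:2609.38220.

[11] *The Edwards-Anderson model in large dimension*, arXiv:2612.39737.

[12] Y. R. Pei, *Towards the spin-glass transition in finite dimensions via blue percolation*, arXiv:2609.22301.

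[13] D. C. Mattis, Phys. Lett. A **56**, 421 (1976).

[14] F. Krzakala and L. Zdeborová, Phys. Rev. Lett. **102**, 238701 (2009).

[15] H. Nishimori, *Physical interpretation of spin-glass models with correlated disorder*, arXiv:2611.16765; T. Oshima, Y. Arai, and K. Hukushima, arXiv:2603.18486.

[16] W. Holsztyński and J. Slawny, Commun. Math. Phys. **61**, 177 (1978).

[17] L. R. Ford and D. R. Fulkerson, Canad. J. Math. **8**, 399 (1956).

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[19] A. E. Holroyd, T. Hutchcroft, and A. Levy, *Finitely dependent cycle coloring*, arXiv:1707.09374.

[20] A. E. Holroyd and T. M. Liggett, Forum Math. Pi **4**, e9 (2016).

[21] I. Ekeland, J. Math. Anal. Appl. **47**, 324 (1974).

[22] N. Gaffke and L. Rüschendorf, Math. Operationsforsch. Statist. Ser. Optim. **12**, 123 (1981).
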